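\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true,linkcolor=red,urlcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\epsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\bb}{\mathbf{b}}
\DeclareMathOperator{\tr}{tr}

\title{Dynamic Streaming Spectral Sparsification\\ without Ball Carving}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kapralov, Nouri, Sidford and Tardos proved that a $(1\pm\e)$-spectral sparsifier of an $n$-vertex graph can be recovered in $\wt O(\e^{-2}n)$ time from a linear sketch of size $\wt O(\e^{-2}n)$. Their decoder finds edges by repeatedly partitioning the vertices in the effective resistance metric and routing flows inside each part. We give a simpler proof of their theorem, which needs no partition.

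Our decoder multiplies the sketch by $(\wt L+tI)^{-1}$, where $\wt L$ is the Laplacian of a coarse sparsifier and $t$ ranges over powers of two, and runs heavy hitters on every column. One short deterministic lemma shows that this finds all sampled edges. The analysis uses only $O(\log n)$-wise independence, so the pseudorandom generator of the original proof is not needed either.
\end{abstract}

\section{Introduction}

A linear sketch of a graph with edge incidence matrix $B$ is a product $\Pi B$, where $\Pi$ is a random matrix with few rows. Such sketches were introduced by Ahn, Guha and McGregor~\cite{AGM12a}. They are the standard tool for \emph{dynamic graph streams}, because inserting or deleting an edge changes $\Pi B$ linearly.

To build a spectral sparsifier~\cite{ST11}, it is enough to sample edges with probabilities proportional to their effective resistances~\cite{SS11}. Kapralov, Lee, Musco, Musco and Sidford~\cite{KLMMS17} showed how to extract such a sample from a sketch. For any \emph{test vector} $\varphi$ of vertex potentials, $(\Pi B)\varphi$ is a sketch of the flow $B\varphi$, and $\ell_2$ heavy hitters will find the edges that carry much of its energy. They used a test vector for each pair of vertices, which takes quadratic time. Kapralov, Nouri, Sidford and Tardos~\cite{KNST19} reduced the number of test vectors to $\wt O(n)$. They embed the resistance metric in $O(\log n)$ dimensions, cut the embedding with randomly shifted grids at every scale, and send flow from one vertex of each cell to the others. That argument, published in merged form as~\cite{KMM20}, is the only earlier proof of the following theorem that we know.

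\begin{theorem}[\cite{KNST19}]\label{thm:main}
For every $\e\in(0,1)$ there is a single pass algorithm that maintains a linear sketch of an unweighted $n$-vertex graph $G$ under edge insertions and deletions, using $O(\e^{-2}n\log^{O(1)}n)$ space. With high probability, it computes from the sketch, in $O(\e^{-2}n\log^{O(1)}n)$ time, a weighted subgraph $H$ with $O(\e^{-2}n\log n)$ edges such that
\[
(1-\e)L_G\preceq L_H\preceq(1+\e)L_G .
\]
\end{theorem}

\paragraph{Our result.}
We give a simpler proof of Theorem~\ref{thm:main}, with $\log^{O(1)}n$ time per update for every $\e$. It differs from the original in two ways.

The main change is that our test vectors are just the columns of $(\wt L+tI)^{-1}$ for $O(\log n)$ values of $t$, where $\wt L$ is the Laplacian of a coarse sparsifier. Lemma~\ref{lem:column} shows that every edge is exposed by one of these columns. It replaces the random grids, their collision and diameter estimates, and their repetition. Since the lemma loses only constants, the heavy hitters threshold $\eta$ can be taken with $\eta^{-2}=O(\e^{-2}\log n)$, compared with $\Theta(\e^{-2}\log^7n)$ in~\cite{KNST19}.

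Second, we sample with an $O(\log n)$-wise independent hash function, where~\cite{KNST19} uses the extractor-based pseudorandom generator of~\cite{KMMMN19}. The observation that this much independence suffices for resistance sampling is due to Doron, Murtagh, Vadhan and Zuckerman~\cite{DMVZ20}.

The surrounding framework is not new. We keep the chain of regularized Laplacians of~\cite{LMP13,KLMMS17}, and the use of heavy hitters on subsampled flows from~\cite{KLMMS17,KNST19}, and we prove what we need of both. Three published results, none of them about graph sketches, are used without proof: a fast Laplacian solver, the resistance estimates of~\cite{SS11}, and a trace inequality of Tropp. They are stated in Appendix~\ref{app}.

\paragraph{Effective resistance and PageRank.}
Up to scaling, a column of $(\wt L+tI)^{-1}$ is a continuous time personalized PageRank vector. Such vectors are a familiar tool for finding sparse cuts~\cite{ACL06}. Recently Peng, Sachdeva, Zhang and Zhao~\cite{PSZZ26} used them in place of electrical potentials to construct clusters of small resistance diameter. Here they serve to avoid clustering, and we only ever compute their sketches.

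\paragraph{Prior work.}
Nearly linear size sketches for cut sparsifiers were given in~\cite{AGM12b}. For spectral sparsifiers and constant $\e$, the results preceding Theorem~\ref{thm:main} used $\wt O(n^{5/3})$ space~\cite{AGM13}, $\wt O(n)$ space and $\wt O(n^2)$ time~\cite{KLMMS17}, or $n^{1.4+o(1)}$ space and time~\cite{KMMMN19}. Later work has treated sketches that are linear in a vector of edge weights~\cite{CKL22}. In that model cut sparsifiers still admit nearly linear space and time~\cite{LMW26}, while spectral sparsifiers need $\Omega(n^{6/5})$ measurements~\cite{CCY26}.

\section{Preliminaries}

\noindent\textbf{General Notation.}
The stream is fixed in advance and describes a simple graph at all times. The final graph is $G=(V,E)$, which need not be connected. After adding isolated vertices we may assume that $n=|V|$ is a power of two, and $\log$ has base two. The notation $\wt O(\cdot)$ hides factors $\log^{O(1)}n$. ``With high probability'' means with probability $1-n^{-c}$, where the constant $c$ can be made as large as we like. We take union bounds over polynomially many such events without comment.

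Let $\chi_u$ be the indicator vector of a vertex $u$. Orient each pair $e=\{u,v\}$ arbitrarily and put $\bb_e=\chi_u-\chi_v$. The matrix $B\in\R^{\binom n2\times n}$ has row $\bb_e^\top$ for $e\in E$ and a zero row for every other pair. A graph $F$ with weights $w_e\ge0$ has Laplacian $L_F=\sum_e w_e\bb_e\bb_e^\top$. We write $L=L_G=B^\top B$.

\begin{fact}\label{fact:eig}
The nonzero eigenvalues of $L$ lie in $[n^{-2},n]$.
\end{fact}
\begin{proof}
For the upper bound, compare with the complete graph. A unit vector $x\perp\ker L$ has an entry of magnitude at least $n^{-1/2}$, and an entry of the opposite sign in the same component. Cauchy--Schwarz along a path between the two gives $x^\top Lx\ge n^{-2}$.
\end{proof}

\noindent\textbf{Effective Resistance.}
Given a weighted graph $F$ on $V$ and $t>0$, write
\[
M_t=(L_F+tI)^{-1}.
\]
Join every vertex of $F$ to a new \emph{ground} vertex by an edge of weight $t$. In this network $\bb_e^\top M_t\bb_e$ is the effective resistance between the endpoints of $e$, and $M_t(u,u)$ is the effective resistance between $u$ and the ground. The column $M_t\chi_u$ lists the potentials of a unit current from $u$ to the ground.

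\begin{fact}\label{fact:max}
The normalized column $\varphi=M_t\chi_u/M_t(u,u)$ satisfies
\[
0\le\varphi(z)\le\varphi(u)=1\ \text{ for all } z\in V,
\qquad
\varphi^\top(L_F+tI)\varphi=1/M_t(u,u).
\]
\end{fact}
\begin{proof}
We have $t\varphi(z)+\sum_y w_{yz}(\varphi(z)-\varphi(y))=\chi_u(z)/M_t(u,u)$ for every $z$. At a minimum of $\varphi$ the sum is nonpositive, so $\varphi\ge0$. At a maximum the left side is positive, so $z=u$. The last identity is immediate.
\end{proof}

\noindent\textbf{Spectral Approximation.}
For symmetric matrices, $A\preceq A'$ means that $A'-A$ is positive semidefinite, and $\|A\|$ is the spectral norm.

\begin{definition}
A weighted subgraph $F$ of $G$ is a \emph{$(\delta,\gamma)$-approximation} if
\[
-\delta(L+\gamma I)\preceq L_F-L\preceq\delta(L+\gamma I).
\]
\end{definition}

\section{Main result}

Section~\ref{sec:overview} motivates the test vectors and proves the lemma about them. Section~\ref{sec:alg} gives the algorithm and shows that it is correct. Sections~\ref{sec:sketches} and~\ref{sec:proof} account for space and time.

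\subsection{Overview of the approach}\label{sec:overview}

An edge $e=\{u,v\}$ of resistance $R$ has to be found in a sample of the edges taken at rate about $\rho R$, where $\rho=\Theta(\e^{-2}\log n)$. Suppose that a test vector takes values in $[0,1]$, drops by a constant across $e$, and has energy $O(1/R)$. After sampling, its energy is $O(\rho)$. If $e$ survives then it contributes a constant to this energy, so it is a heavy hitter. We therefore want $\wt O(n)$ vectors that include such a vector for every edge.

In~\cite{KNST19} the vector comes from a current between an endpoint of $e$ and a third vertex, at resistance distance $\wt O(R)$ from both $u$ and $v$. Ball carving is there to supply the third vertex. We use the ground as the third vertex for all edges at once. Increasing $t$ brings the ground closer to $u$ and $v$, and we stop when the farther of them is at distance about $R$. The only concern is that the edges to the ground might short-circuit $e$. The proof below shows that, at this value of $t$, they have lowered the resistance of $e$ by at most a constant factor.

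\begin{lemma}[Every Pair Has a Column]\label{lem:column}
Let $F$ be a weighted graph, let $\gamma>0$, let $e$ be a pair of vertices, and put $R=\bb_e^\top M_\gamma\bb_e$. There are $t\in\{\gamma,2\gamma,4\gamma,\dots\}$ with $t\le2/R$ and an ordering $u,v$ of the endpoints of $e$ such that
\[
M_t(u,u)\ge R/2
\qquad\text{and}\qquad
M_t(v,u)\le\tfrac34M_t(u,u).
\]
\end{lemma}

\begin{proof}
Let $m(t)$ be the larger of the two diagonal entries of $M_t$ at the endpoints of $e$. The entries of $M_\gamma$ are nonnegative, so $m(\gamma)\ge R/2$. Also $m(t)\le1/t$. Hence there is a largest $t\in\{\gamma,2\gamma,\dots\}$ with $m(t)\ge R/2$, and $t\le 2/R$. Since $M_t\preceq2M_{2t}$, the value $m=m(t)$ satisfies $m\le2m(2t)<R$. Name the endpoints so that $M_t(u,u)=m$, and set
\[
\varphi=M_t\chi_u/m,\qquad
x=M_\gamma\bb_e/R,\qquad
f(z)=\min\{\varphi(z),\,|x(z)-x(v)|\}.
\]
Here $|x(u)-x(v)|=1$ and $x^\top L_Fx\le x^\top(L_F+\gamma I)x=1/R$. By Fact~\ref{fact:max} we have $f(u)=1$, $f(v)=0$ and $0\le f\le\varphi$. Across any edge, $f$ changes by at most the larger of the changes in $\varphi$ and in $x$, so $f^\top L_Ff\le\varphi^\top L_F\varphi+x^\top L_Fx$. (This is the usual truncation property of Dirichlet forms.) Adding $t\|f\|_2^2\le t\|\varphi\|_2^2$ gives
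\[
f^\top(L_F+tI)f\le\frac1m+\frac1R\le\frac2m .
\]
On the other hand, $\bb_e^\top M_t\bb_e=M_t(u,u)+M_t(v,v)-2M_t(v,u)\le2m(1-\varphi(v))$. By Cauchy--Schwarz,
\[
1=(\bb_e^\top f)^2\le\bigl(\bb_e^\top M_t\bb_e\bigr)\bigl(f^\top(L_F+tI)f\bigr)\le4(1-\varphi(v)),
\]
that is, $\varphi(v)\le3/4$.
\end{proof}

\subsection{The algorithm and its correctness}\label{sec:alg}

If $\e<1/n$, we can store the adjacency matrix and output $G$. So assume $\e\ge1/n$. Let $k=C\log n$ for a large even constant $C$, let $P=\{1,\frac12,\frac14,\dots,\frac1n\}$ be the set of sampling rates, and let $\zeta=1/(120n)$ be the tolerance for numerical error.

\paragraph{The sketch.}
A \emph{sketch of accuracy $\delta\in[\frac1{2n},\frac12]$} has parameters
\[
\rho=8k/\delta^2,\qquad \eta=1/(28\sqrt\rho),
\]
and uses two independent random objects. One is a $k$-wise independent hash function $h$ on vertex pairs, with values uniform in $\{\frac1n,\frac2n,\dots,1\}$. The other is a heavy hitters matrix $\Pi$ with threshold $\eta$. Let $B_p$ be $B$ with every row $e$ such that $h(e)>p$ set to zero. The sketch consists of the matrices $\Pi B_p$ for $p\in P$.

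The property of $\Pi$ that we use is standard (Lemma~\ref{lem:HH}). For each fixed $x$, with high probability, running \textsc{HeavyHitter} on any vector within distance $\zeta$ of $\Pi x$ returns only nonzero coordinates of $x$, among them every $e$ with
\begin{equation}\label{eq:heavy}
|x_e|\ge\max\{\eta\|x\|_2,\,10\zeta\}.
\end{equation}

\paragraph{Recovery.}
The procedure \textsc{Refine} uses one sketch to turn a $(\frac12,\gamma)$-approximation into a $(\delta,\gamma)$-approximation. The procedure \textsc{Sparsify} calls it repeatedly, halving $\gamma$ each time. Every call has its own independent sketch. Only the last call needs high accuracy, as in the cut sparsification algorithm of~\cite{LMW26}.

\begin{algorithm}[H]
\caption{\textsc{Sparsify}$(\e)$}\label{alg:sparsify}
\begin{algorithmic}[1]
\State $F\gets$ the empty graph on $V$
\For{$\gamma=n,\ n/2,\ n/4,\ \dots,\ 2n^{-2}$}
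  \State $F\gets\textsc{Refine}(F,\gamma,1/4)$
\EndFor
\State \Return $\textsc{Refine}(F,n^{-2},\e/2)$
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[H]
\caption{\textsc{Refine}$(F,\gamma,\delta)$, with an unused sketch of accuracy $\delta$}\label{alg:refine}
\begin{algorithmic}[1]
\State Build an oracle for estimates $r_e\in[R_e,2R_e]$ of $R_e=\bb_e^\top(L_F+\gamma I)^{-1}\bb_e$ \Comment{Theorem~\ref{thm:solve}(b)}\label{line:oracle}
\State Let $p_e$ denote the least element of $P$ that is at least $\min\{1,\rho r_e\}$ \Comment{computed on demand}
\For{$p\in P$ and $t\in\{\gamma,2\gamma,4\gamma,\dots\}$ with $t\le3n$}
  \State $Y\gets(\Pi B_p)(L_F+tI)^{-1}$, to within $\zeta$ in Frobenius norm \Comment{Theorem~\ref{thm:solve}(a)}\label{line:solve}
  \State Run \textsc{HeavyHitter} on each column of $Y$ and record the pairs it returns
\EndFor
\State \Return the set of recorded pairs $e$ with $h(e)\le p_e$, giving $e$ weight $1/p_e$
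\end{algorithmic}
\end{algorithm}

In the next two lemmas, $n^{-2}\le\gamma\le n$ and $F$ is a fixed $(\frac12,\gamma)$-approximation. We also fix valid estimates $r_e$ in line~\ref{line:oracle}, which do not depend on the sketch, and assume that line~\ref{line:solve} meets its error bound. With $K=L+\gamma I$, we have
\begin{equation}\label{eq:coarse}
\tfrac12K\preceq L_F+\gamma I\preceq\tfrac32K\preceq3nI .
\end{equation}
It follows that every pair $e$ satisfies
\begin{equation}\label{eq:rates}
R_e\ge\frac2{3n},\qquad \min\{1,\rho R_e\}\le p_e\le4\rho R_e,
\end{equation}
where the last inequality uses $\rho r_e\ge1/n$. Let $H$ be the graph consisting of \emph{all} edges $e\in E$ with $h(e)\le p_e$, with weights $1/p_e$.

\begin{lemma}[Edge Recovery]\label{lem:recover}
With high probability, \textsc{Refine} returns $H$.
\end{lemma}

\begin{proof}
The columns being decoded are within $\zeta$ of the sketches of the $\wt O(n)$ vectors $B_pM_t\chi_u$. These vectors are independent of $\Pi$, so with high probability \textsc{HeavyHitter} succeeds on all of them. They are supported on $E$, so only edges of $G$ are recorded. It remains to show that each edge of $H$ satisfies~\eqref{eq:heavy} for one of these vectors.

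Fix $e\in E$ and take $t,u,v$ from Lemma~\ref{lem:column}. They do not depend on $h$, and $t\le2/R_e\le3n$. Put $m=M_t(u,u)\ge R_e/2$ and $\varphi=M_t\chi_u/m$. By Fact~\ref{fact:max}, every term of
\[
\|B_{p_e}\varphi\|_2^2=\sum_{e'\in E}\mathbf 1[h(e')\le p_e]\,(\bb_{e'}^\top\varphi)^2
\]
lies in $[0,1]$. By~\eqref{eq:coarse} and~\eqref{eq:rates}, and since $t\ge\gamma$, the mean of the sum is
\[
p_e\,\varphi^\top L\varphi\le2p_e\,\varphi^\top(L_F+tI)\varphi=2p_e/m\le16\rho .
\]
The Chernoff bound for $k$-wise independent variables (Lemma~\ref{lem:chernoff} in dimension one) gives $\|B_{p_e}\varphi\|_2^2\le48\rho$ with high probability. On this event $x=B_{p_e}M_t\chi_u$ has $\eta\|x\|_2\le7\eta m\sqrt\rho=m/4$. Moreover $10\zeta\le R_e/8\le m/4$. If $e$ belongs to $H$, then $|x_e|=M_t(u,u)-M_t(v,u)\ge m/4$, and~\eqref{eq:heavy} holds.
\end{proof}

The next lemma is the sampling theorem of~\cite{SS11,DMVZ20} in regularized form.

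\begin{lemma}[Sampling]\label{lem:sample}
With high probability, $H$ is a $(\delta,\gamma)$-approximation with at most $24\rho n$ edges.
\end{lemma}

\begin{proof}
Edges with $p_e=1$ contribute nothing to $L_H-L$. For the other edges of $G$, put
\[
A_e=\frac{\rho}{2p_e}K^{-1/2}\bb_e\bb_e^\top K^{-1/2},
\qquad
X=\sum_e\mathbf 1[h(e)\le p_e]\,A_e .
\]
These edges have $\bb_e^\top K^{-1}\bb_e\le\frac32R_e$ and $p_e\ge\rho R_e$, so $0\preceq A_e\preceq I$. Also $\E X\preceq\frac\rho2I$. By Lemma~\ref{lem:chernoff}, with high probability
\[
\bigl\|K^{-1/2}(L_H-L)K^{-1/2}\bigr\|=\frac2\rho\,\|X-\E X\|\le\frac4\rho\sqrt{k\rho/2}=\delta .
\]
The expected number of edges is $\sum_{e\in E}p_e\le4\rho\tr(M_\gamma L)\le8\rho n$. By Lemma~\ref{lem:chernoff} in dimension one, there are at most $24\rho n$ with high probability.
\end{proof}

\begin{theorem}[Correctness of Algorithm~\ref{alg:sparsify}]\label{thm:correct}
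With high probability, every graph $F$ in \textsc{Sparsify} has $O(n\log n)$ edges, and the output is a weighted subgraph $H$ of $G$ with $O(\e^{-2}n\log n)$ edges and $(1-\e)L\preceq L_H\preceq(1+\e)L$.
\end{theorem}

\begin{proof}
The empty graph is a $(\frac12,n)$-approximation, because $L\preceq nI$. Every $(\frac14,\gamma)$-approximation is a $(\frac12,\frac\gamma2)$-approximation. The input to each call of \textsc{Refine} is independent of the sketch used in that call. By induction, Lemmas~\ref{lem:recover} and~\ref{lem:sample} therefore apply to every call. They give the edge counts, and show that the output $H$ is an $(\frac\e2,n^{-2})$-approximation. For $x\perp\ker L$, Fact~\ref{fact:eig} now gives
\[
|x^\top(L_H-L)x|\le\tfrac\e2\bigl(x^\top Lx+n^{-2}\|x\|_2^2\bigr)\le\e\,x^\top Lx .
\]
Since $H$ is a subgraph of $G$, we have $\ker L\subseteq\ker L_H$. So $|x^\top(L_H-L)x|\le\e\,x^\top Lx$ for all $x$.
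\end{proof}

\subsection{Maintenance of sketches}\label{sec:sketches}

We maintain $3\log n+1$ sketches in parallel, one for each call of \textsc{Refine}. A sketch of accuracy $\delta$ consists of $\log n+1$ matrices with $\wt O(\delta^{-2})$ rows and $n$ columns. Since $\Pi$ has entries in $\{0,\pm1\}$, their entries are integers of magnitude at most $n$. The function $h$ is given by $\log n$ bits of the value of a random polynomial of degree less than $k$ over the field with $n^2$ elements. Both $h$ and $\Pi$ are stored in $\wt O(1)$ bits. The total is $\wt O(\e^{-2}n)$ bits.

When $e$ is inserted or deleted, we add $\pm\Pi_e\bb_e^\top$ to $\Pi B_p$ for every $p\ge h(e)$. Here $\Pi_e$ is column $e$ of $\Pi$, whose nonzero entries can be listed in $\wt O(1)$ time. So an update takes $\wt O(1)$ time.

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

In view of Theorem~\ref{thm:correct} and Section~\ref{sec:sketches}, we only have to implement one call of \textsc{Refine} in $\wt O(\delta^{-2}n)$ time, which also bounds its working space. With high probability its input $F$ has $O(n\log n)$ edges, with weights in $[1,n]$. So line~\ref{line:oracle} takes $\wt O(n)$ time.

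There are $O(\log^2n)$ pairs $(p,t)$. For each of them we compute $Y$ \emph{by rows}: every row $y^\top$ of $\Pi B_p$ requires one solve in the symmetric matrix $L_F+tI$. A solve with relative accuracy $\alpha$ has Euclidean error at most $\alpha\|y\|_2/t\le\alpha n^{7/2}$. There are $\wt O(\delta^{-2})\le n^{O(1)}$ rows, so an inverse polynomial $\alpha$ gives total error at most $\zeta$. Each solve then takes $\wt O(n)$ time.

We decode $Y$ \emph{by columns}, in $\wt O(\delta^{-2})$ time for each of the $n$ columns. This records $\wt O(\delta^{-2}n)$ pairs in all. We remove duplicates by sorting, and evaluate $h(e)$ and $p_e$ in $\wt O(1)$ time per pair. Summing over the $O(\log n)$ calls gives $\wt O(\e^{-2}n)$ time and space. We abort in the low probability event that this budget is exceeded. \qed

\begin{thebibliography}{KMMMN19}
\small

\bibitem[ACL06]{ACL06}
R.~Andersen, F.~Chung and K.~Lang. Local graph partitioning using PageRank vectors. \emph{FOCS}, 2006.

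\bibitem[AGM12a]{AGM12a}
K.~J.~Ahn, S.~Guha and A.~McGregor. Analyzing graph structure via linear measurements. \emph{SODA}, 2012.

\bibitem[AGM12b]{AGM12b}
K.~J.~Ahn, S.~Guha and A.~McGregor. Graph sketches: sparsification, spanners, and subgraphs. \emph{PODS}, 2012.

\bibitem[AGM13]{AGM13}
K.~J.~Ahn, S.~Guha and A.~McGregor. Spectral sparsification in dynamic graph streams. \emph{APPROX-RANDOM}, 2013.

\bibitem[AMS99]{AMS99}
N.~Alon, Y.~Matias and M.~Szegedy. The space complexity of approximating the frequency moments. \emph{J. Comput. Syst. Sci.} 58(1), 1999.

\bibitem[CCF04]{CCF04}
M.~Charikar, K.~Chen and M.~Farach-Colton. Finding frequent items in data streams. \emph{Theoret. Comput. Sci.} 312(1), 2004.

\bibitem[CCY26]{CCY26}
Y.~Chen, Y.~Chen and M.~Yang. A tight superlinear lower bound on the sketching dimension of weighted spectral sparsification. arXiv:2611.32524, 2026.

\bibitem[CKL22]{CKL22}
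Y.~Chen, S.~Khanna and H.~Li. On weighted graph sparsification by linear sketching. \emph{FOCS}, 2022.

\bibitem[DMVZ20]{DMVZ20}
D.~Doron, J.~Murtagh, S.~Vadhan and D.~Zuckerman. Spectral sparsification via bounded-independence sampling. \emph{ICALP}, 2020. arXiv:2002.11237.

\bibitem[KLMMS17]{KLMMS17}
M.~Kapralov, Y.~T.~Lee, C.~Musco, C.~Musco and A.~Sidford. Single pass spectral sparsification in dynamic streams. \emph{SIAM J. Comput.} 46(1), 2017.

\bibitem[KMMMN19]{KMMMN19}
M.~Kapralov, A.~Mousavifar, C.~Musco, C.~Musco and N.~Nouri. Faster spectral sparsification in dynamic streams. arXiv:1903.12165, 2019.

\bibitem[KMM+20]{KMM20}
M.~Kapralov, A.~Mousavifar, C.~Musco, C.~Musco, N.~Nouri, A.~Sidford and J.~Tardos. Fast and space efficient spectral sparsification in dynamic streams. \emph{SODA}, 2020.

\bibitem[KNST19]{KNST19}
M.~Kapralov, N.~Nouri, A.~Sidford and J.~Tardos. Dynamic streaming spectral sparsification in nearly linear time and space. arXiv:1903.12150, 2019.

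\bibitem[LMP13]{LMP13}
M.~Li, G.~L.~Miller and R.~Peng. Iterative row sampling. \emph{FOCS}, 2013.

\bibitem[LMW26]{LMW26}
H.~Lin, V.~Mirrokni and D.~P.~Woodruff. Near-optimal space and time cut sparsification in turnstile streams. arXiv:2611.03604, 2026.

\bibitem[LNNT16]{LNNT16}
K.~G.~Larsen, J.~Nelson, H.~L.~Nguyen and M.~Thorup. Heavy hitters via cluster-preserving clustering. \emph{FOCS}, 2016.

\bibitem[Pag13]{Pag13}
R.~Pagh. Compressed matrix multiplication. \emph{ACM Trans. Comput. Theory} 5(3), 2013.

\bibitem[PSZZ26]{PSZZ26}
R.~Peng, S.~Sachdeva, P.~Zhang and Y.~Zhao. Nested effective resistance partitions and Eulerian sparsification. arXiv:2612.03239, 2026.

\bibitem[SS11]{SS11}
D.~A.~Spielman and N.~Srivastava. Graph sparsification by effective resistances. \emph{SIAM J. Comput.} 40(6), 2011.

\bibitem[ST11]{ST11}
D.~A.~Spielman and S.-H.~Teng. Spectral sparsification of graphs. \emph{SIAM J. Comput.} 40(4), 2011.

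\bibitem[ST14]{ST14}
D.~A.~Spielman and S.-H.~Teng. Nearly linear time algorithms for preconditioning and solving symmetric, diagonally dominant linear systems. \emph{SIAM J. Matrix Anal. Appl.} 35(3), 2014.

\bibitem[Tro12]{Tro12}
J.~A.~Tropp. User-friendly tail bounds for sums of random matrices. \emph{Found. Comput. Math.} 12, 2012.

\end{thebibliography}

\appendix
\section{Supplementary material}\label{app}

This appendix contains only standard tools. We first state the results that we quote.

\begin{theorem}[Solves and Resistance Estimates]\label{thm:solve}
Let $F$ be a graph on $V$ with $\wt O(n)$ edges and weights in $[1,n]$. Let $n^{-2}\le t\le3n$ and $A=L_F+tI$, and write $\|x\|_A^2=x^\top Ax$.
\begin{enumerate}
\item[(a)] \textup{\cite{ST14}} Given $y\in\R^n$ and $\alpha\in(0,\frac12)$, one can compute in $\wt O(n\log(1/\alpha))$ time a vector $x$ that with high probability satisfies $\|x-A^{-1}y\|_A\le\alpha\|A^{-1}y\|_A$.
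\item[(b)] \textup{\cite[Theorem~2]{SS11}} In $\wt O(n)$ time one can build a data structure that, given a pair $e$, deterministically returns a number $r_e$ in $\wt O(1)$ time. With high probability, $\bb_e^\top A^{-1}\bb_e\le r_e\le2\,\bb_e^\top A^{-1}\bb_e$ for all pairs $e$.
\end{enumerate}
\end{theorem}

Part (b) is the cited theorem applied to $F$ with the ground vertex attached. The success probabilities are amplified by $O(\log n)$ repetitions, checking the residual in (a) and taking medians in (b). As usual for these results, time counts arithmetic operations.

\begin{theorem}[{\cite[Lemma~3.4]{Tro12}}]\label{thm:tropp}
For a finite family of independent bounded random symmetric matrices $Z_j$,
\[
\E\tr\exp\Bigl(\sum_jZ_j\Bigr)\le\tr\exp\Bigl(\sum_j\ln\E\exp(Z_j)\Bigr).
\]
\end{theorem}

The remaining two lemmas are known in other forms, and we derive the exact versions used above. The first passes to bounded independence through a trace moment, as in~\cite{DMVZ20}.

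\begin{lemma}[Chernoff Bound with Bounded Independence]\label{lem:chernoff}
Let $k\ge2$ be even, let $\xi_j\in\{0,1\}$ be $k$-wise independent, and let $0\preceq A_j\preceq I$ be fixed $d\times d$ matrices. Suppose that $X=\sum_j\xi_jA_j$ has $\E X\preceq\mu I$, where $\mu\ge k$. Then with probability at least $1-2d\cdot2^{-k}$ we have $\|X-\E X\|\le2\sqrt{k\mu}$, and hence $\|X\|\le3\mu$.
\end{lemma}

\begin{proof}
Let $Z=X-\E X$. By Markov's inequality it suffices to show $\E\tr Z^k\le2d(k\mu)^{k/2}$. As $\tr Z^k$ is a polynomial of degree at most $k$ in the $\xi_j$, we may assume for this that they are fully independent. Let $q_j=\E\xi_j$ and $\theta=\pm\sqrt{k/\mu}$. Since $\exp(z)\le1+z+z^2$ for $|z|\le1$, we have $\E\exp(\theta(\xi_j-q_j)a)\le\exp(\theta^2q_ja)$ for $a\in[0,1]$. Diagonalizing $A_j$ gives $\ln\E\exp(\theta(\xi_j-q_j)A_j)\preceq\theta^2q_jA_j$. These upper bounds sum to $\theta^2\E X\preceq kI$, so Theorem~\ref{thm:tropp} gives $\E\tr\exp(\theta Z)\le d\exp(k)$. Now apply the scalar inequality $z^k\le k^k\exp(-k)(\exp(z)+\exp(-z))$ to the eigenvalues of $\theta Z$. It yields $\E\tr Z^k\le2d\,k^k\theta^{-k}=2d(k\mu)^{k/2}$.
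\end{proof}

The second combines CountSketch~\cite{CCF04}, a second moment estimate~\cite{AMS99}, and the usual device of reading an index from its bucket bit by bit (see, e.g.,~\cite{Pag13,LMW26}). For heavy hitters with better logarithmic factors, see~\cite{LNNT16}.

\begin{lemma}[$\ell_2$ Heavy Hitters]\label{lem:HH}
Let $N=\binom n2$, $n^{-O(1)}\le\eta\le1$ and $\zeta>0$. There is a random $\{0,\pm1\}$ matrix $\Pi$ with $\wt O(\eta^{-2})$ rows and $N$ columns, and a procedure \textsc{HeavyHitter} running in $\wt O(\eta^{-2})$ time, such that for each fixed $x\in\R^N$ the following holds with high probability. For all $y$ with $\|y-\Pi x\|_2\le\zeta$,
\[
\bigl\{i:|x_i|\ge\max\{\eta\|x\|_2,10\zeta\}\bigr\}\ \subseteq\ \textsc{HeavyHitter}(y)\ \subseteq\ \{i:x_i\ne0\}.
\]
The matrix is described by $\wt O(1)$ bits, from which the nonzero entries of any column can be listed in $\wt O(1)$ time.
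\end{lemma}

\begin{proof}
Label each index $i$ by the vector $c_i\in\{\pm1\}^\ell$, $\ell=O(\log n)$, consisting of $+1$ followed by the bits of $i$ written as signs. Let $W$ be the least power of two above $1000\ell/\eta^2$. One \emph{trial} draws a pairwise independent uniform hash function $g:[N]\to[W]$ and, independently, $4$-wise independent uniform signs $\sigma_i$. Its measurements are
\[
z_j=\sum_{i:\,g(i)=j}\sigma_ix_ic_i\in\R^\ell,\qquad j\in[W].
\]
Let $y_j$ be the corresponding blocks of $y$, and let $\nu=(\sum_jy_j(1)^2)^{1/2}$. The trial \emph{votes} for $i$ if $y_{g(i)}$ has sign pattern $\pm c_i$ and $|y_{g(i)}(1)|>\eta\nu/4+2\zeta$. The sign pattern of a block spells out at most one index, so the votes can be listed in $\wt O(W)$ time. We stack $\Theta(\log n)$ independent trials and return the indices that receive votes from more than half of them.

Fix $i$. We have $\E\|z_{g(i)}-\sigma_ix_ic_i\|_2^2\le\ell\|x\|_2^2/W$. The sum $\sum_jz_j(1)^2$ has mean $\|x\|_2^2$ and variance at most $2\|x\|_2^4/W$. By the inequalities of Markov and Chebyshev, with probability at least $0.9$ a trial satisfies
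\[
\|y_{g(i)}-\sigma_ix_ic_i\|_\infty\le\tfrac\eta8\|x\|_2+\zeta,
\qquad
\tfrac12\|x\|_2-\zeta\le\nu\le2\|x\|_2+\zeta
\]
for all admissible $y$. Consider such a trial. If $x_i=0$, then $|y_{g(i)}(1)|\le\eta(\nu+\zeta)/4+\zeta$, so $i$ gets no vote. If $|x_i|\ge\max\{\eta\|x\|_2,10\zeta\}$, then each coordinate of $y_{g(i)}$ has error at most $0.225|x_i|$. So its sign pattern is $\pm c_i$ and $|y_{g(i)}(1)|\ge0.775|x_i|$, while $\eta\nu/4+2\zeta\le0.725|x_i|$. Thus $i$ gets a vote. A Chernoff bound over the trials and a union bound over $i$ finish the proof.
\end{proof}

\end{document}
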